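# Exactness of the replica symmetric solution at all temperatures for biased 'small world' spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Ising spins on a ferromagnetic ring with random shortcuts of mean connectivity $c$, whose couplings are positive with probability $p>\frac12$ and negative otherwise. We prove that the replica symmetric free energy of Nikoletopoulos *et al* is exact at every temperature in two cases: for any ring coupling if $c(2p-1)^{5/2}\ge10^4$, and for any $c>0$ if the ring coupling is large enough. The system then magnetizes continuously on the predicted Curie line and stays magnetized at all lower temperatures. The proof joins a conditional second moment calculation, valid up to the spin-glass instability, to a two-replica cluster argument that holds beyond it, uniformly as $T\to0$.

## 1. Introduction

A 'small world' lattice [1] combines a regular backbone with a few random long-range links. Those links suffice to order an Ising chain at finite temperature [2]. If their signs are random they also cause frustration, and the usual correlation inequalities are lost.

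Nikoletopoulos *et al* [3] solved such a model by the replica method, assuming replica symmetry (RS). They obtained order parameter equations, a free energy, and the instability lines of the paramagnet. For $c\ge1$ and $c(2p-1)^2\ge1$ they found only paramagnetic and ferromagnetic phases. They conjectured that the ordered phase keeps its character on further cooling, and left open whether RS must be broken. One-step symmetry breaking [4] and an effective field theory [5] were developed subsequently, again non-rigorously.

The rigorous theory covers other regimes. Unfrustrated models on locally tree-like graphs are solved at all temperatures [6]. For frustrated diluted models, RS has been proved at high temperature or below the percolation threshold [7–10], and in the Bayes-optimal (Nishimori) setting [11]. The Mézard–Parisi formula is now a theorem for a class of diluted models [12], but its upper bound needs a positivity property of the bonds that fails for $p>\frac12$. Biased bonds were treated rigorously on trees with independent boundary spins [13]. On random graphs, cavity calculations predict that they can produce a magnetized phase with broken RS [14], so ferromagnetic order alone should not guarantee RS.

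In this paper we prove that the solution of [3] is exact from $T=\infty$ down to $T\to0$, in an explicit range of parameters. We know of no earlier result of this kind for a frustrated small world model.

Two calculations are needed. In the first we condition on local neighbourhoods, as in [15], and combine a second moment bound with concentration, as in [16]. The main ingredient is an inequality for two replicas on one bond, valid for arbitrary magnetizations, which we derive from Birkhoff's contraction [17]. The second calculation combines a disorder-averaged Peierls estimate [18] with disagreement percolation [19] and two-replica clusters [20], and ends with a cavity step [21]. Its clusters follow ring bonds freely but cross weak shortcuts only rarely. This makes the two domains of validity overlap.

## 2. Definitions and results

Put $K=\beta J_0$ and $L=\beta J/c$, with $J,c>0$. The spins $\sigma_i=\pm1$, $i\in\mathbb Z/N\mathbb Z$, have partition function

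$$Z=\sum_\sigma\exp\Big(K\sum_i\sigma_i\sigma_{i+1}+\sum_{k=1}^ML_k\sigma_{u_k}\sigma_{v_k}\Big).$$

Here $M$ is Poissonian with mean $cN/2$, the ends $u_k,v_k$ are uniform, and $L_k=\pm L$ with probabilities $p$ and $1-p$, all independently. This ensemble can be coupled to that of [3] so that the two differ in $O(1)$ bonds on average, which affects none of the theorems below.

We write $P_N=N^{-1}\mathbb E\log Z$ and $P=\lim P_N$, so that the free energy per spin is $-P/\beta$. The magnetization is $m=N^{-1}\sum_i\sigma_i$, and $q$ is the overlap of two replicas. Convergence in probability refers to disorder and spins jointly. We abbreviate

$$\delta=2p-1,\quad t=\tanh K,\quad\theta=\tanh L,\quad\Lambda_{\rm F}=c\delta\theta e^{2K},\quad\Lambda_{\rm SG}=c\theta^2\cosh2K .$$

The instability lines of [3] are $\Lambda_{\rm F}=1$ and $\Lambda_{\rm SG}=1$.

### 2.1 The RS equations

Let $A(\kappa,g)=\operatorname{artanh}(\tanh\kappa\tanh g)$. With $\beta$ absorbed into the fields, the order parameter equations of [3] read

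$$x\overset{d}{=}A(K,x_1)+\sum_{k=1}^nA(L_k,h_k),\qquad h\overset{d}{=}A(K,x_1)+A(K,x_2)+\sum_{k=1}^nA(L_k,h_k).\tag{1}$$

The $x$'s have law $\Phi$, the $h$'s have law $W$, and $n$ is Poissonian with mean $c$. All variables on the right are independent. The RS value of $P$ is

$$\mathcal P(\Phi,W)=\mathbb E\log Z_{\rm site}-\mathbb E\log z(K,x_1,x_2)-\frac c2\,\mathbb E\log z(L_1,h_1,h_2),\tag{2}$$

$$z(\kappa,g,g')=\cosh\kappa\,(1+\tanh\kappa\tanh g\tanh g'),\qquad Z_{\rm site}=\sum_{\sigma=\pm1}\prod_j\cosh\kappa_j\,(1+\sigma\tanh\kappa_j\tanh g_j),$$

where $(\kappa_j,g_j)$ runs over $(K,x_1)$, $(K,x_2)$ and the $n$ pairs $(L_k,h_k)$. With $\Xi(\kappa,g)=\cosh\kappa\,(1-\tanh^2\kappa\tanh^2g)^{1/2}$ one has

$$Z_{\rm site}=2\cosh\Big(\sum_jA(\kappa_j,g_j)\Big)\prod_j\Xi(\kappa_j,g_j),\qquad z(\kappa,g,g')=\Xi(\kappa,g')\frac{\cosh(g+A(\kappa,g'))}{\cosh g}.\tag{3}$$

These identities turn (2) into the expression given in [3]. The paramagnetic solution $x=h=0$ has the value $P_0=\log(2\cosh K)+\frac c2\log\cosh L$.

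### 2.2 Statement of the results

**Theorem 1.** *Let $p>\frac12$ and $J_0\ge0$, and assume one of the following:*

1. *$c\delta^{5/2}\ge10^4$;*
2. *$J_0/J\ge x_0(c,p)$, the finite number defined in (20), with $c>0$ arbitrary;*
3. *$J_0=0$, $c\ge1$ and $\delta\sqrt c\ge16\log(50c)$.*

*Then at every temperature $P$ exists and equals $\mathcal P(\Phi,W)$ for a solution of (1). This solution is specified by Theorem 2 if $\Lambda_{\rm SG}<1$, and by Theorem 3 otherwise.*

*If $\Lambda_{\rm F}\le1$, then $P=P_0$ and $m\to0$ in probability. If $\Lambda_{\rm F}>1$, then $|m|$ exceeds a positive constant with probability tending to one. The transition at $\Lambda_{\rm F}=1$ is continuous.*

The two ingredients hold under their own hypotheses.

**Theorem 2.** *For any $p\in[0,1]$ and any real $J_0$ with $\Lambda_{\rm SG}<1$, the limit $P$ exists and is the maximum of $\mathcal P$ over the solutions of (1).*

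**Theorem 3.** *Let $p>\frac12$ and $J_0\ge0$. Define*

$$\ell=\min(L,\delta/4),\quad a=\frac{c\delta\ell}4,\quad\epsilon=e^{-2K\ell/L},\quad\pi=1-e^{-8L},\quad y=\frac{3\epsilon}{e^{a/4}-1},$$

*and suppose that*

$$y\le\tfrac12,\qquad16c\pi\epsilon y\le a^2.\tag{4}$$

*Then iteration of (1) from $x=h=+\infty$ converges to a solution $(\Phi,W)$, and $P=\mathcal P(\Phi,W)$. Moreover $|m|\to\mathbb E\tanh h\ge\frac12$ and $|q|\to\mathbb E\tanh^2h$ in probability.*

## 3. Solution up to the spin-glass instability

Throughout this section $\Lambda_{\rm SG}<1$.

### 3.1 Conversion to a variational problem

Orient the bonds as $i\to i+1$ and $u_k\to v_k$. Mark each with its kind (ring or shortcut) and its coupling $\kappa$. Seen from a random site, the lattice converges locally to a random tree $\mathbb T$ with root $o$. Each site of $\mathbb T$ lies on an infinite line and carries a Poissonian number of shortcuts, each leading to a new line.

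For a function $F$ of a bond $u\to v$ we put

$$\mathbb E_bF=\mathbb E\sum_{w:\,o\to w}F(o,w)=\mathbb E\sum_{w:\,w\to o}F(w,o).$$

The second equality is inherited from finite lattices. Under $\mathbb E_b$, the two branches joined by a shortcut are independent copies of $\mathbb T$.

A *profile* is a measurable function $f$ of the rooted tree with values in $[-1,1]$. We write $f_v$ for its value when $v$ is taken as the root. Let $H$ denote entropy, with $H(m)$ that of a spin of mean $m$, and let $I$ denote mutual information. The Bethe functional is

$$\mathcal B(f)=\mathbb EH(f_o)+\mathbb E_b\,\varphi_\kappa(f_u,f_v),\qquad\varphi_\kappa(m_1,m_2)=\max\{\kappa\langle\sigma_1\sigma_2\rangle-I(\sigma_1;\sigma_2)\},$$

where the maximum is over joint laws with means $m_1,m_2$.

For $|m_i|<1$, Legendre duality shows that the maximizer is proportional to $e^{\kappa\sigma_1\sigma_2+g_1\sigma_1+g_2\sigma_2}$, with uniquely determined *bond fields* $g_1,g_2$. It also gives

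$$\operatorname{artanh}m_1=g_1+A(\kappa,g_2),\qquad\partial\varphi_\kappa/\partial m_1=A(\kappa,g_2),\tag{5}$$

$$\varphi_\kappa=\log z(\kappa,g_1,g_2)+\sum_{i=1,2}\big[\log2\cosh g_i-g_im_i-H(m_i)\big].\tag{6}$$

In particular $\varphi_\kappa$ is $|\kappa|$-Lipschitz in each argument. We first prove that $P=\mathcal B^*:=\sup_f\mathcal B(f)$, and then identify a maximizer.

### 3.2 An inequality for two replicas on one bond

For $i=1,2$ let $(\sigma_i,\tau_i)$ have law $\nu_i$, with means $m_i,\tilde m_i$ and mutual information $I(\nu_i)$. Define $\varphi^{(2)}_\kappa(\nu_1,\nu_2)$ as the maximum, over couplings of $\nu_1$ and $\nu_2$, of

$$\kappa\langle\sigma_1\sigma_2+\tau_1\tau_2\rangle-I\big((\sigma_1,\tau_1);(\sigma_2,\tau_2)\big).$$

We claim that if $\alpha_i\in[0,1)$ and $\alpha_1\alpha_2\ge(1-\alpha_1)(1-\alpha_2)\tanh^4\kappa$, then

$$\varphi^{(2)}_\kappa(\nu_1,\nu_2)\le\varphi_\kappa(m_1,m_2)+\varphi_\kappa(\tilde m_1,\tilde m_2)+\alpha_1I(\nu_1)+\alpha_2I(\nu_2).\tag{7}$$

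The case $\kappa=0$ is trivial, and by continuity we may take the four means in $(-1,1)$. Put $\psi_i(\lambda)=\varphi_\lambda(m_i,\tilde m_i)$. This function is strictly convex, and $I(\nu_i)=\sup_\lambda\{\lambda\langle\sigma_i\tau_i\rangle-\psi_i(\lambda)\}$.

At fixed means, the supremum of $\varphi^{(2)}_\kappa-\sum_i\alpha_iI(\nu_i)$ is therefore the supremum over $\lambda_1,\lambda_2$ of

$$U=\max_\gamma\Big\{H(\gamma)+\Big\langle\kappa(\sigma_1\sigma_2+\tau_1\tau_2)+\sum_i(1-\alpha_i)\lambda_i\sigma_i\tau_i\Big\rangle_\gamma\Big\}-\sum_i\big[(1-\alpha_i)\psi_i(\lambda_i)+H(m_i)+H(\tilde m_i)\big].$$

Here $\gamma$ ranges over laws of the four spins with the given means. Since $U(0,0)=\varphi_\kappa(m_1,m_2)+\varphi_\kappa(\tilde m_1,\tilde m_2)$, it suffices to show that $U$ is largest at the origin on every square $[-R,R]^2$.

The optimal $\gamma$ is an Ising model with fields on a 4-cycle. Summing out a spin in a field $g$, coupled to two others by $\kappa_1$ and $\kappa_2$, produces the coupling

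$$\frac14\log\frac{\cosh2g+\cosh2(\kappa_1+\kappa_2)}{\cosh2g+\cosh2(\kappa_1-\kappa_2)} .$$

Its modulus is largest at $g=0$, where it equals $|A(\kappa_1,\kappa_2)|$. We sum out $\sigma_2$ and then $\tau_2$. The marginal of $(\sigma_1,\tau_1)$ then has coupling $\lambda_1^*=(1-\alpha_1)\lambda_1+\zeta$, where

$$|\zeta|\le\operatorname{artanh}\big(\tanh^2\kappa\,\tanh[(1-\alpha_2)|\lambda_2|]\big)\le(1-\alpha_2)|\lambda_2|\tanh^2\kappa .$$

The last inequality is strict unless $\lambda_2=0$.

Now $\partial U/\partial\lambda_1=(1-\alpha_1)[\psi_1'(\lambda_1^*)-\psi_1'(\lambda_1)]$. At a maximum on the square this derivative has the sign of $\lambda_1$ or vanishes, which forces $\alpha_1|\lambda_1|\le|\zeta|$. The same holds with the indices exchanged. If either $\lambda_i$ is nonzero then both are, and multiplying the two strict inequalities contradicts the assumption on $\alpha_1\alpha_2$. This proves (7).

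To choose the $\alpha$'s on $\mathbb T$, let

$$X_v=\sum_w\ \prod_{e\in\text{path}(v,w)}\tanh^2\kappa_e .$$

A geometric series gives $\mathbb EX_o=\cosh2K/(1-\Lambda_{\rm SG})<\infty$. Let $X_{v\to w}$ be the same sum restricted to the branch at $v$ that excludes its neighbour $w$, and set

$$\alpha_{v,w}=\frac{X_{w\to v}\tanh^2\kappa}{X_{v\to w}+X_{w\to v}\tanh^2\kappa}.$$

The pair $\alpha_{v,w},\alpha_{w,v}$ satisfies the hypothesis of (7) with equality. The denominator equals $X_v$, so

$$\sum_{w\sim v}\alpha_{v,w}=1-1/X_v.\tag{8}$$

Truncating the branches at depth $r$ gives numbers $\alpha^{(r)}_{v,w}\to\alpha_{v,w}$ that also satisfy the hypothesis of (7).

### 3.3 Derivation of the free energy

For the rest of section 3 we replace the ring by $N$ bonds whose lists of tails and heads are independent uniform permutations of the sites. These bonds form $O(\log N)$ cycles on average. Splicing the cycles into one ring shows that $P_N$ changes by $o(1)$. The Azuma–Hoeffding inequality and the Poisson tail bound give, for $0<\eta\le1$,

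$$\mathbb P(|\log Z-NP_N|\ge\eta N)\le\text{const}\cdot e^{-\text{const}\cdot\eta^2N}.\tag{9}$$

**Conditional moments.** The $r$-*branch* at one end of a bond is the marked tree of non-backtracking walks of length at most $r$ that start there and do not begin with that bond. The $r$-*type* of a bond consists of its mark and its two $r$-branches. The $r$-type of a site is the multiset of types and directions of its bonds.

Permuting heads among bonds of equal $r$-type leaves all $r$-branches unchanged, by induction on the depth. These permutations also preserve the disorder distribution. Hence, conditional on the orbit of the lattice under them, the heads and tails of each type are matched uniformly and independently.

The $r$-profile of a configuration lists its mean spin on each site type. For two configurations we list the empirical law of the pair of spins. Stirling's formula gives two counts:

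- On $n$ sites there are $e^{nH+O(\log(n+1))}$ configurations with a given empirical law.
- A uniform matching of $n$ tails to $n$ heads realizes a given admissible joint empirical law with probability $e^{-nI+O(\log(n+1))}$.

The type frequencies converge in probability to those of $\mathbb T$, and the types are countable. Thus the sum of $\log(n+1)$ over all types is $o(N)$, and there are $e^{o(N)}$ profiles.

It follows that configurations with $r$-profile $f$ contribute $e^{N\mathcal B_r(f)+o(N)}$ to the conditional mean of $Z$. Pairs with $r$-profile $\nu$ contribute $e^{N\mathcal B^{(2)}_r(\nu)+o(N)}$ to that of $Z^2$. The errors are uniform in the profile, and

$$\mathcal B_r(f)=\mathbb EH(f_o)+\mathbb E_b\varphi_\kappa(\bar f_u,\bar f_v),\qquad\mathcal B^{(2)}_r(\nu)=\mathbb EH(\nu_o)+\mathbb E_b\varphi^{(2)}_\kappa(\bar\nu_u,\bar\nu_v).$$

A bar denotes conditional expectation under $\mathbb E_b$, given the $r$-type of the bond.

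Let $\nu$ have means $f,\tilde f$, and put

$$\Delta_r(f)=\mathbb E_b\sum_{i=u,v}[H(\bar f_i)-H(f_i)],\qquad\eta_r=\log2\cdot\mathbb E\sum_{w\sim o}|\alpha^{(r)}_{o,w}-\alpha_{o,w}| .$$

We apply (7) to $\bar\nu_u,\bar\nu_v$ with the weights $\alpha^{(r)}$, which depend only on the bond type. Concavity of entropy bounds $I(\bar\nu_u)$ by the conditional mean of

$$I(\nu_u)+H(\bar f_u)-H(f_u)+H(\bar{\tilde f}_u)-H(\tilde f_u).$$

Using $H(\nu_o)=H(f_o)+H(\tilde f_o)-I(\nu_o)$ and (8), we obtain

$$\mathcal B^{(2)}_r(\nu)\le\mathcal B_r(f)+\mathcal B_r(\tilde f)-\mathbb E\frac{I(\nu_o)}{X_o}+\Delta_r(f)+\Delta_r(\tilde f)+\eta_r.\tag{10}$$

For any profile $f$, let $f^{(r)}$ be its conditional mean given the $r$-type of the root. Martingale convergence and dominated convergence give

$$\mathcal B_r(f^{(r)})\to\mathcal B(f),\qquad\Delta_r(f^{(r)})\to0,\qquad\eta_r\to0\qquad(r\to\infty).\tag{11}$$

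**Lower bound.** Fix $f$, and let $Z'$ be the part of $Z$ whose $r$-profile is a fixed rounding of $f^{(r)}$. By (10) and the Paley–Zygmund inequality,

$$\mathbb P\big(\log Z'\ge N\mathcal B_r(f^{(r)})-o(N)\big)\ge\exp\big(-N[2\Delta_r(f^{(r)})+\eta_r+o(1)]\big).$$

Comparison with (9), followed by (11), yields $\liminf P_N\ge\mathcal B(f)$. Hence $\liminf P_N\ge\mathcal B^*$.

**Upper bound.** Draw two replicas from the Gibbs measure. Pass to a subsequence along which $P_N\to\bar P:=\limsup P_N$, and along which their $r$-profiles converge jointly in law for all $r$. This is possible because the profiles lie in a countable product of compact sets. The limits are consistent in $r$. They are therefore the conditional means $\nu^{(r)}$ of a random function $\nu$ of the rooted tree, whose two means we call $f,\tilde f$.

By Markov's inequality and (9), configurations with $\mathcal B_r<\bar P-\eta$ have vanishing Gibbs weight. So do pairs with $\mathcal B^{(2)}_r<2\bar P-\eta$. Almost surely, therefore,

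$$\mathcal B_r(f^{(r)})\ge\bar P,\qquad\mathcal B^{(2)}_r(\nu^{(r)})\ge2\bar P\qquad\text{for all }r.$$

The first inequality and (11) give $\bar P\le\mathcal B(f)$. Thus $P=\mathcal B^*$, and $f$ is almost surely a maximizer. The second inequality and (10) then give $\mathbb E[I(\nu_o)/X_o]=0$, so

$$\nu_o\ \text{is almost surely a product law.}\tag{12}$$

### 3.4 Derivation of the order parameter equations

A general profile could correlate the fields arriving along different bonds. We use (12) to show that the limit profile $f$ does not.

**Adding a shortcut.** Add a shortcut $u\to v$ with uniform ends and random coupling $\kappa=\pm L$. Put $\vartheta=\tanh\kappa$ and $F(m_1,m_2)=(m_1+\vartheta m_2)/(1+\vartheta m_1m_2)$. For a configuration $\sigma$, let $m_i$ be its mean over the sites with the same $r$-type as $i$ in the original lattice, and let $\rho_i=\sigma_i-m_i$. With $F=F(m_u,m_v)$,

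$$(1+\vartheta\sigma_u\sigma_v)(\sigma_u-F)=(1-\vartheta Fm_v)\rho_u+\vartheta(1-Fm_u)\rho_v-\vartheta F\rho_u\rho_v.\tag{13}$$

Multiply by a continuous function $\Omega$ of finitely many profile coordinates, and take the Gibbs average in the original lattice. The coefficients on the right are bounded and depend on $u,v$ only through their types.

We write the square of each of the three terms with two replicas and average over $u,v$. Each is then at most a constant times $\langle\sum_xp_x|\mathrm{cov}_x|\rangle$. Here $p_x$ is the frequency of site type $x$, and $\mathrm{cov}_x$ is the empirical covariance of the two replicas on that type. By (12), the mean of this bound vanishes when $N\to\infty$ and then $r\to\infty$.

Dividing by $\langle1+\vartheta\sigma_u\sigma_v\rangle\ge1-\theta$ converts the average of (13) into a Gibbs average $\langle\cdot\rangle'$ in the enlarged lattice. Hence, for any bounded function $\omega$ of the $k$-type of the new bond with $k$ fixed,

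$$\lim_{r\to\infty}\limsup_{N\to\infty}\big|\mathbb E\,\omega\,\langle\Omega\cdot(\sigma_u-F(m_u,m_v))\rangle'\big|=0.$$

Up to $o(1)$ in total variation, the enlarged lattice with its new bond is the original ensemble with a uniformly chosen shortcut. One bond changes each profile coordinate by $o(1)$. Averaging over the choice of shortcut therefore turns the last display into

$$\mathbb E\Big[\Omega(f)\;\mathbb E_b\,\mathbf 1_{\rm shortcut}\,\omega\cdot\big(f_u-F(f(\mathbb T_u),f(\mathbb T_v))\big)\Big]=0,$$

where $\mathbb T_u,\mathbb T_v$ are the two branches. Countably many choices of $\Omega$ and $\omega$ show that, almost surely,

$$f_u=F(f(\mathbb T_u),f(\mathbb T_v)),\qquad f_v=F(f(\mathbb T_v),f(\mathbb T_u))\tag{14}$$

on every shortcut. The second identity follows in the same way as the first. We fix a maximizer $f$ that satisfies (14).

**Stationarity.** We must have $|f_o|\le\tanh\sum_{w\sim o}|\kappa_{ow}|$. Otherwise, truncating $f$ at that level would gain more entropy than the Lipschitz bond terms could lose. We may thus vary $f$ in any bounded direction supported on sites of bounded degree. By (5), the bond fields then satisfy

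$$\operatorname{artanh}f_v=\sum_{w\sim v}A(\kappa_{vw},g_{w\to v}),\qquad g_{v\to w}=\sum_{w'\sim v,\ w'\ne w}A(\kappa_{vw'},g_{w'\to v}).\tag{15}$$

By (14) and uniqueness of the bond fields, the field sent along a shortcut is $\operatorname{artanh}f$ evaluated on its own branch. So the total shortcut fields $\xi_i$ on the sites of the root's line are independent Poisson sums, of the form appearing in (1), with $W$ the law of $\operatorname{artanh}f_o$.

The ring fields obey $x_i=\xi_i+A(K,x_{i-1})$. As $A(K,\cdot)$ is bounded and $|t|$-Lipschitz, $x_i$ is a function of $\xi_i,\xi_{i-1},\dots$, and similarly in the other direction. The fields entering the root are therefore independent, and their laws solve (1).

Finally, (3), (5) and (15) give

$$H(f_o)+\sum_{w\sim o}\big[\log2\cosh g_{o\to w}-g_{o\to w}f_o-H(f_o)\big]=\log Z_{\rm site}-\sum_{w\sim o}\log z(\kappa_{ow},g_{o\to w},g_{w\to o}).$$

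Together with (6), this shows that $\mathcal B(f)=\mathbb E\log Z_{\rm site}-\mathbb E_b\log z=\mathcal P(\Phi,W)$.

**Every solution gives a profile.** Let $(\Phi,W)$ be any solution of (1). It defines a stationary process of fields on a branch, directed towards its root [22]. Take two copies that are independent given the tree. Their differences have mean zero and are independent on distinct sub-branches. The mean square differences, which are finite, therefore obey

$$\begin{pmatrix}d_x\\d_h\end{pmatrix}\le\begin{pmatrix}t^2&c\theta^2\\2t^2&c\theta^2\end{pmatrix}\begin{pmatrix}d_x\\d_h\end{pmatrix}.\tag{16}$$

This matrix has spectral radius below one exactly when $\Lambda_{\rm SG}<1$. Hence $d_x=d_h=0$, and the fields are functions of their branches. They define a profile satisfying (15), whose Bethe value is $\mathcal P(\Phi,W)$. Thus $\mathcal P(\Phi,W)\le\mathcal B^*$, which completes the proof of Theorem 2.

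## 4. Solution in the strongly ordered regime

We return to the ring and assume (4). All estimates below also hold when $c$ is replaced by $c_N=cN/(N+1)$ in the disorder distribution, with $N$ large.

### 4.1 Clusters of minority spins

Let $S(\sigma)$ be the set of negative spins. The Boltzmann weight of a configuration with $S=C$, relative to the all-plus configuration, is

$$w(C)=\exp\Big(-2\sum_{e\in\partial C}\kappa_e\Big),$$

where $\partial C$ is the set of bonds with exactly one end in $C$.

Put $s=\ell/L\le1$. We will use $\min(1,w)\le w^s$. In $w^s$, each ring bond of $\partial C$ contributes $\epsilon$. For shortcuts we use

$$\mathbb Ee^{-\xi L_k/L}-1=\cosh\xi-1-\delta\sinh\xi\le0.55\xi^2-\delta\xi\le-0.9\,\delta\ell,\qquad\xi\in\{2\ell,4\ell\},\tag{17}$$

which holds because $4\ell\le\delta\le1$.

A set with $N/4\le|C|\le3N/4$ separates at least $3N^2/16$ pairs of sites. Each pair carries a Poissonian number of shortcuts with mean $c/N$. Summing $\mathbb Ew(C)^s$ over such sets gives

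$$\mathbb P(N/4\le|S|\le3N/4)\le2(1+\epsilon)^Ne^{-0.6aN}\to0,\tag{18}$$

since $y\le\frac12$ implies $\log(1+\epsilon)\le a/4$.

Let $\mu^+$ be the Gibbs measure conditioned on $|S|\le N/3$. Fix a finite set $V$ of sites, independently of the shortcuts, and let $B$ be the set of sites at graph distance less than $r$ from $V$. Let $\mu^B$ be the Gibbs measure conditioned on $S\subset B$. We work on the event $|B|\le N/12$, whose probability tends to one.

Draw $\sigma\sim\mu^+$ and $\tau\sim\mu^B$ independently. Call every ring bond open, and open each shortcut independently with probability $\pi$. For $o\in V$, let $\mathcal C_o$ be the open component of $o$ in $S(\sigma)\cup S(\tau)$, possibly empty. We claim that

$$\mathbb E\big[e^{a|\mathcal C_o|/4};\ \mathcal C_o\ne\emptyset,\ |B|\le N/12\big]\le4\epsilon y/a.\tag{19}$$

**The probability of one cluster.** Fix sets $C_1,C_2$ of size at most $N/3$, with $o\in C=C_1\cup C_2$. Fix also a set $\Gamma$ of shortcuts that joins the maximal ring intervals of $C$ into a tree. Consider the event that $\mathcal C_o=C$, $S(\sigma)\cap C=C_1$, $S(\tau)\cap C=C_2$, and $\Gamma$ is open.

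On this event, the $n$ shortcuts from $C$ to the rest of $S(\sigma)\cup S(\tau)$ are closed, which has probability $e^{-8Ln}$. No ring bond joins these two sets, so

$$w(S(\sigma))\le e^{4Ln}\,w(C_1)\,w(S(\sigma)\setminus C_1),$$

and likewise for $\tau$. The factors $e^{4Ln}$ are cancelled by $e^{-8Ln}$. Flipping $C_1$ in $\sigma$ and $C_2$ in $\tau$ is injective and respects both conditionings. Given the lattice, the event therefore has probability at most

$$\pi^{|\Gamma|}\min\{1,w(C_1)w(C_2)\}\le\pi^{|\Gamma|}\,[w(C_1)w(C_2)]^s .$$

We now average over the shortcuts. By the Poisson structure and (17), each member of $\Gamma$ with prescribed ends contributes at most $c\pi/N$. At least $|C|N/3$ pairs of sites are separated by $C_1$ or $C_2$. By (17) the other shortcuts thus contribute at most $e^{-a|C|}$.

**Summing over clusters.** An interval of $C$ consists of $j\ge1$ segments, of lengths $n_1,\dots,n_j$, on which $(\sigma_i,\tau_i)$ is constant. Each segment takes one of three values, and the interval contributes at least $j+1$ factors $\epsilon$.

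Let $Y_d$ be the total weight of trees with at most $d$ generations of intervals, whose first interval contains a given site. We include the factor $e^{a|C|/4}$ and drop the requirement that intervals be disjoint. Then $Y_0=0$ and

$$Y_{d+1}\le\sum_{j\ge1}3^j\epsilon^{j+1}\sum_{n_1,\dots,n_j\ge1}n\,e^{-3an/4}\,e^{c\pi nY_d},\qquad n=n_1+\dots+n_j.$$

The factor $n$ counts the positions of the given site. The last exponential sums over the unordered children.

Suppose that $c\pi Y_d\le a/4$. Since $ne^{-an/4}\le2/a$, condition (4) gives

$$Y_{d+1}\le\frac{2\epsilon}a\sum_{j\ge1}y^j\le\frac{4\epsilon y}a\le\frac a{4c\pi}.$$

Induction proves (19).

### 4.2 Convergence of the local marginals

Let $D=\{i:\sigma_i\ne\tau_i\}$. If a shortcut has both ends in $D$ and is satisfied by $\sigma$, colour it blue with probability $1-e^{-4L}\le\pi$. We couple the choices so that blue shortcuts are open. Let $\mathcal D$ be the union of those components of $D$, under ring bonds and blue shortcuts, that meet $V$.

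Exchanging $\sigma$ and $\tau$ on $\mathcal D$ is an involution. It preserves the joint weight of spins and colours, for three reasons:

- Bonds inside $\mathcal D$ are unaffected.
- Bonds from $\mathcal D$ to sites outside $D$ keep their total two-replica energy.
- A non-blue shortcut from $\mathcal D$ to $D\setminus\mathcal D$ has weight $e^{-2L}$, whether or not it is satisfied.

The event $\{\mathcal D\subset B,\ |S(\sigma)\setminus B|\le N/4\}$ is invariant under the exchange, and on it the exchange respects both conditionings. On this event $\sigma$ and $\tau$ therefore have the same law on $V$. If $\mathcal D\not\subset B$, then some $\mathcal C_o$ has more than $r$ sites. Hence (18) and (19) imply

$$\limsup_{N\to\infty}\mathbb E\,\big\|\mu^+|_V-\mu^B|_V\big\|_{\rm TV}\le\text{const}\cdot|V|\,e^{-ar/4}.$$

For fixed $r$, the neighbourhood of $V$ is asymptotically a forest. The measure $\mu^B$ is then computed by $r$ steps of (1), started from $+\infty$. Let $x^{(r)},h^{(r)}$ be the resulting fields on $\mathbb T$.

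Comparing two depths with the same $\mu^+$ shows that $\tanh h^{(r)}$ is Cauchy in $L^1$. Since $|h^{(r)}|\le2K+Ln$, with $n$ the number of shortcuts at the root, $h^{(r)}$ converges in $L^1$. So does $x^{(r)}$, because $A(K,\cdot)$ is a strict contraction. The limits solve (1).

We conclude that under $\mu^+$, finitely many uniformly chosen spins are asymptotically independent, with independent fields of law $W$. A pair of ring neighbours is asymptotically independent of them and has a law proportional to $e^{K\sigma\sigma'+x_1\sigma+x_2\sigma'}$.

Taking two random sites, the first two moments of $m$ and $q$ show that they converge under $\mu^+$ to $\mathbb E\tanh h$ and $\mathbb E\tanh^2h$. By (18) and spin-flip symmetry, the Gibbs measure is asymptotically the equal mixture of $\mu^+$ and its reflection. This proves the assertions of Theorem 3 about $m$ and $q$.

### 4.3 Derivation of the RS free energy

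Let $Z^\circ$ be the partition function of the $N$-site model with connectivity $c_N$. The models of sizes $N$ and $N+1$ are both obtained from it:

- For size $N$, add a Poissonian number of uniform shortcuts, with mean $c_N/2$.
- For size $N+1$, insert a site into one ring bond and give it a Poissonian number of shortcuts to uniform old sites, with mean $c_N$. Loops at the new site have probability $O(1/N)$.

Both ratios to $Z^\circ$ are Gibbs averages of even functions of finitely many spins. Their logarithms are bounded by a constant times one plus the number of added bonds. Section 4.2 and dominated convergence therefore give

$$\mathbb E\log\frac{Z_N}{Z^\circ}\to\frac c2\,\mathbb E\log z(L_1,h_1,h_2),\qquad\mathbb E\log\frac{Z_{N+1}}{Z^\circ}\to\mathbb E\log\frac{Z_{\rm site}}{z(K,x_1,x_2)}.$$

Thus $\mathbb E\log Z_{N+1}-\mathbb E\log Z_N\to\mathcal P(\Phi,W)$. Averaging over $N$ completes the proof of Theorem 3.

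## 5. The phase diagram

### 5.1 The two regimes cover all temperatures

We show that, under each hypothesis of Theorem 1, $\Lambda_{\rm SG}\ge1$ implies both (4) and $\Lambda_{\rm F}>1$. So assume $\Lambda_{\rm SG}\ge1$. Then $e^{-2K}\le cL^2$ and $\Lambda_{\rm F}\ge\delta/\theta$. Also $\Lambda_{\rm F}\ge c\delta\theta$, so that $\Lambda_{\rm F}^2\ge Q:=c\delta^2$. This gives $\Lambda_{\rm F}>1$ in cases 1 and 3.

When $L\le\delta/4$ we will use

$$\epsilon\le cL^2=16a^2/Q,\qquad c\pi\le8cL=32a/\delta .$$

*Case 1.* Here $Q\ge10^4$ and $\delta Q^2\ge10^8$. Put $u=a/4$. If $L\le\delta/4$, the bounds $u^2\le e^u-1$ and $u^3\le\frac32(e^u-1)$ give

$$y\le\frac{768}Q\frac{u^2}{e^u-1}\le\frac12,\qquad\frac{16c\pi\epsilon y}{a^2}\le\frac{2.6\cdot10^7}{\delta Q^2}\frac{u^3}{e^u-1}<1 .$$

If $L>\delta/4$, then $a=Q/16$, $\epsilon\le1$ and $c\le10^{-16}Q^5$. Clearly $y\le\frac12$. Moreover

$$a^2(e^u-1)\ge a^2u^3/6\ge10^{-9}Q^5\ge48c,$$

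which gives the second part of (4).

*Case 2.* Put $L_0=\delta^{3/2}/320$ and $a_0=c\delta L_0/4$, and define

$$x_0(c,p)=\frac1{2cL_0}\log\max\Big\{1,\ \frac{24}{a_0},\ \Big(\frac{192c}{a_0^3}\Big)^{1/2}\Big\}.\tag{20}$$

We always have $y\le12\epsilon/a$. If $L\le L_0$, then $\epsilon/a\le4L/\delta\le\sqrt\delta/80$. Hence $y\le\frac12$ and $16c\pi\epsilon y\le6144\,\epsilon^2/\delta\le a^2$. Also $\Lambda_{\rm F}\ge\delta/\theta>1$.

If $L>L_0$, then $a\ge a_0$ and $\epsilon\le e^{-2cL_0J_0/J}$. So (20) gives $y\le\frac12$ and $16c\pi\epsilon y\le192c\epsilon^2/a\le a^2$. Finally $\Lambda_{\rm F}\ge c\delta L_0/(2\epsilon)\ge48$.

*Case 3.* Now $\epsilon=1$ and $L\ge c^{-1/2}$, so $a\ge\delta\sqrt c/4\ge4\log(50c)$. Thus $y\le3/(49c)$, and (4) follows.

Theorems 2 and 3 therefore give $P$ at every temperature. When $\Lambda_{\rm SG}\ge1$, they also give the assertion of Theorem 1 about $m$.

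### 5.2 The Curie line

It remains to determine the magnetization when $\Lambda_{\rm SG}<1$. There $P\ge P_0$ by Theorem 2.

Put $\chi=e^{2K}\ge1$. In a field $b\ge0$, the infinite chain has magnetization

$$\frac{\chi\sinh b}{(1+\chi^2\sinh^2b)^{1/2}}\le\chi\tanh b .$$

Its cumulant generating function per site is thus at most $\chi\log\cosh b$. By Legendre transformation, the rate function of $m$ on the bare ring is at least $m^2/2\chi+m^4/12\chi^3$.

Given $M$, averaging over the shortcuts multiplies the weight of a configuration by $[\cosh L\,(1+\delta\theta m^2)]^M$. Markov's inequality and concentration of $\log Z$ then show that, with probability tending to one,

$$\frac{(\Lambda_{\rm F}-1)m^2}{2\chi}-\frac{m^4}{12\chi^3}\ge P-P_0-o(1).\tag{21}$$

For $\Lambda_{\rm F}\le1$ this forces $P=P_0$ and $m\to0$. For $\Lambda_{\rm F}>1$ it gives $m^2\le6\chi^2(\Lambda_{\rm F}-1)+o(1)$. By section 5.1 we have $\Lambda_{\rm SG}<1$ near the Curie line, so the transition is continuous. Inequality (21) also keeps $|m|$ away from zero whenever $P>P_0$.

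To prove that $P>P_0$ for $\Lambda_{\rm F}>1$, let $b=(1-\Lambda_{\rm F})/\chi<0$ and $\vartheta_e=\tanh\kappa_e$. Consider on $\mathbb T$ the linear recursion

$$Y_{v\to w}=b+\sum_{w'\sim v,\ w'\ne w}\vartheta_{vw'}Y_{w'\to v}.$$

It preserves the mean values $1$ on shortcuts and $1/(1+t)$ on ring bonds. Started from these values at depth $r$, it gives a martingale in $r$. The variances obey a linear recursion with the matrix in (16) and a constant source, so the martingale converges in $L^2$.

Put $f_v=b+\sum_{w\sim v}\vartheta_{vw}Y_{w\to v}$ in the limit. Then $\mathbb Ef_o=1$ and $f_v=Y_{v\to w}+\vartheta_{vw}Y_{w\to v}$.

By (5) and (6), any bounded function $g$ of the rooted tree satisfies $\mathcal B(\eta g)=P_0+\eta^2\mathcal Q(g)+o(\eta^2)$, where

$$\mathcal Q(g)=-\frac12\mathbb Eg_o^2+\mathbb E_b\frac{2\vartheta g_ug_v-\vartheta^2(g_u^2+g_v^2)}{2(1-\vartheta^2)} .$$

For $g=f$ the bond term equals $\frac12\mathbb E_b\,\vartheta(f_uY_{v\to u}+f_vY_{u\to v})=\frac12\mathbb Ef_o(f_o-b)$. Hence $\mathcal Q(f)=-b/2>0$. By dominated convergence, a bounded truncation of $f$ also has $\mathcal Q>0$. Therefore $P=\mathcal B^*>P_0$, and Theorem 1 is proved.

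## 6. Discussion

We have shown that the RS equations of [3] give the exact free energy of a frustrated 'small world' model at all temperatures. This holds for all ring couplings when $c(2p-1)^{5/2}$ is large. It also holds for every $c>0$, including $c<1$, when the ring is strong. Since $\Lambda_{\rm F}$ increases on cooling, these systems magnetize once and never lose their magnetization, as conjectured in [3].

The free energy and the ground state energy per spin differ by at most $T\log2$. The latter therefore converges too, and is the $T\to0$ limit of the RS expression.

We have not reached the whole range $c(2p-1)^2\ge1$ in which [3] finds only paramagnetic and ferromagnetic phases, and the mixed phase predicted in [14] suggests that RS fails in part of it. Without the ring, our condition is within a factor $O(\log^2c)$ of that range. With the ring we need the exponent $5/2$, because section 4 bounds the effect of a weak shortcut by a multiple of $L$ and ignores cancellations between signs. The numerical constants have not been optimized.

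We have also not proved that the maximizer in Theorem 2 is unique up to spin reversal. The phase without magnetization at $\Lambda_{\rm SG}>1$, and its boundary with the ferromagnet, remain outside the reach of both methods.
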